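\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\MinCSP}{MinCSP}
\DeclareMathOperator{\safe}{Safe}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\lex}{lex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A Parameterized Complexity Dichotomy for Temporal\\ Minimum Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum constraint satisfaction problem (MinCSP) asks whether all but $k$ of the given constraints can be satisfied. We determine its complexity, parameterized by $k$, for \emph{every} finite temporal constraint language, that is, every finite set of relations that are first-order definable in $(\Q;<)$. The problem has a randomized fixed-parameter algorithm or is W[1]-hard, and we describe the tractable languages explicitly. This solves a problem raised by Osipov, Pilipczuk, and Wahlstr\"om, and extends the known classifications for equality languages and for the Point Algebra. The main new tractable case is a generalization of Directed Subset Feedback Vertex Set in which cycles that survive the deletion create further arcs.
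\end{abstract}

\section{Introduction}
A \emph{constraint satisfaction problem (CSP)} asks for an assignment that satisfies a given list of constraints. When there is no such assignment, one would like to violate as few constraints as possible. This is the \emph{MinCSP}, the valued CSP with costs $0$ and $1$. The available constraints are specified by a relational structure, the \emph{template}. A template is \emph{temporal} if its domain is $\Q$ and its relations are first-order definable in $(\Q;<)$. Temporal MinCSPs include Directed Feedback Arc Set (the relation $<$), Directed Subset Feedback Arc Set ($<$ and $\leq$), Edge Multicut ($=$ and $\neq$), and Directed Symmetric Multicut ($\leq$ and $\neq$).

The classical complexity of these problems is known. Bodirsky and K\'ara~\cite{BK} classified temporal CSPs, and Bodirsky, Bonnet, and Semani\v{s}inov\'a~\cite{BBS} proved a P versus NP-complete dichotomy for all temporal valued CSPs. For costs $0$ and $1$, however, the polynomial cases of this dichotomy are just those in which a constant or an injective assignment is always optimal. The four problems above are all NP-complete, although they behave very differently when the number $k$ of violated constraints is small. The first three are fixed-parameter tractable~\cite{CLLOR,CCHM,BDT,MR14}, whereas the fourth is W[1]-hard~\cite{OPW}. The task of locating this border for all temporal templates was proposed in~\cite{OW,OPW}, and the authors of~\cite{BBS} present their dichotomy as groundwork for it.

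In this article we complete that task. Every temporal MinCSP has a randomized fixed-parameter algorithm or is W[1]-hard (Theorem~\ref{thm:main}). Up to reversing the order, there are four tractable classes, each with a short syntactic description. The following examples illustrate the border.
\begin{itemize}
\item The relation $x<y<z$ is tractable, and the relation $x<y<z<w$ is hard.
\item The relation $x\leq y\wedge x\leq z\wedge(x\neq y\vee x\neq z)$ is tractable. So is its mirror image, but the two together are hard.
\item Together with $<$, the relation $x\leq y\wedge(x=y\Rightarrow x<z)$ is tractable, and the relation $x\leq y\wedge(x=y\Rightarrow x\leq z)$ is hard.
\end{itemize}

The tractable relation in the last item needs a new algorithm. In graph terms, it inserts an arc from $x$ to $z$ for as long as the arc from $x$ to $y$ lies on a cycle. A path can therefore be destroyed by a deletion far away from it. For every vertex, we compute a list of polylogarithmic length that contains the part of an optimal solution which is reachable from that vertex. The bound on the length comes from a sunflower argument and from a random rule for choosing between optimal solutions. On the hardness side, we give four reductions and show that, together with known results, they account for all remaining templates.

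\subsection{Related work}
Parameterized dichotomies for MinCSPs are known for Boolean templates~\cite{KKPW}, for equality templates~\cite{OW}, and for subsets of the Point Algebra $\{<,\leq,=,\neq\}$~\cite{OPW}. The last two are special cases of our theorem, and we use their hardness parts. There are also classifications for the basic interval relations~\cite{Interval} and for binary temporal constraints with numerical bounds~\cite{DTP}.

The closest predecessors of our main algorithm are those for Directed Subset Feedback Vertex Set~\cite{CCHM} and for removing rooted subgraphs from strong components~\cite{NRSS}. From them we take the use of rooted patterns and of a last terminal; in neither problem do cycles create arcs. Our second algorithm extends the Boolean encoding of~\cite{OPW} to relations of higher arity and relies on~\cite{KKPW}. Our reductions adapt the paired cuts of~\cite{MR09,KKPW} and the Hitting Set and choice gadgets of~\cite{OW,OPW}.

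\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and recalls important separators. Section~\ref{sec:facts} gives four general hardness criteria. Section~\ref{sec:cfs} solves the graph problem behind the main tractable class. Section~\ref{sec:temp} contains the classification.

\section{Preliminaries}\label{sec:prelim}
We write $[n]$ for $\{1,\dots,n\}$. For parameterized complexity we refer to~\cite{Book}.

\subsection{Temporal structures}
Throughout, $\bA$ is a \emph{temporal structure}: it has domain $\Q$ and finitely many relations, each first-order definable in $(\Q;<)$. Membership in such a relation depends only on the order type of a tuple, so we may speak of `the tuple $x=y<z$'. We refer to the coordinates of a relation as its \emph{variables}. The \emph{dual} of a relation, structure, or statement is obtained by reversing the order.

A relation is \emph{pp-definable} if it can be defined from the relations of $\bA$ and equality by conjunction and existential quantification. A \emph{minor} of $R$ is obtained by identifying some, possibly none, of its variables. We write $\cM$ for the finite set of non-empty minors of the relations of $\bA$.

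For a non-empty relation $R$, let $x\preceq_R y$ mean that $t_x\leq t_y$ for all $t\in R$. This is a quasi-order, and its equivalence classes are the \emph{classes} of $R$. A tuple $t$, not necessarily in $R$, is \emph{generic} for $R$ if $x\preceq_R y$ implies $t_x\leq t_y$, and variables from different classes have different values. We often use that a linear extension of a subposet extends to a linear extension of the whole poset.

\subsection{Minimum constraint satisfaction problems}
An instance of $\MinCSP(\bA)$ is a multiset of constraints $R(x_1,\dots,x_r)$, with $R$ from $\bA$, and a parameter $k$, the \emph{budget}. The question is whether some assignment violates at most $k$ constraints. For $k=0$ this is $\CSP(\bA)$. A constraint that is unsatisfiable on its own can be removed at the price of decreasing $k$. Hence we may assume that each constraint is a relation from $\cM$ applied to distinct variables.

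We call $\bA$ \emph{hard} if $\MinCSP(\bA)$ is W[1]-hard. This holds in particular if $\CSP(\bA)$ is NP-hard. A \emph{randomized fpt algorithm} runs in time $f(k)n^{O(1)}$ for a computable $f$, rejects all negative instances, and finds a solution to a positive instance with probability at least $1/2$. By repetition, success probability $1/f(k)$ suffices, and the error can be made exponentially small.

\subsection{Expressive power}
We use the following gadgets in reductions to $\MinCSP(\bA)$.
\begin{itemize}
\item A pp-definable relation can be imposed as a \emph{crisp} constraint: insert its definition, eliminate equalities by identifying variables, and repeat each atom more often than the budget.
\item If $<$ is pp-definable, we may use rational \emph{constants}, represented by crisply ordered variables. We call a relation \emph{available} if it is pp-definable with constants.
\item If $\rho\in\{<,\leq,\neq\}$ is pp-definable, then the atoms of an equality-free definition form a \emph{soft} constraint $x\mathrel\rho y$. Its cost depends only on the order type of $(x,y)$, and is zero exactly on $\rho$.
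\end{itemize}
We say that $\bA$ has \emph{soft equality} if some gadget has cost $0$ for $x=y$ and a fixed cost $c>0$ for $x\neq y$. This is the case if $\leq$ is pp-definable, and also if $=$ is a binary projection of a relation in $\cM$.

\subsection{Important separators}
Let $H$ be a digraph, $v$ a vertex, and let $A,B$ be disjoint vertex sets. A \emph{separator} is a set $P\subseteq A\setminus\{v\}$ such that $v$ does not reach $B$ in $H-P$. We call $A$ the set of \emph{permitted} vertices. A separator $P'$ \emph{dominates} $P$ if $|P'|\leq|P|$ and every vertex reachable from $v$ in $H-P$ is reachable from $v$ in $H-P'$.

\begin{theorem}[\cite{Marx,CHM}; see {\cite[Chapter 8]{Book}}]\label{thm:imp}
In time $4^kn^{O(1)}$ one can compute at most $4^k$ separators of size at most $k$, called \emph{important}, such that every separator of size at most $k$ is dominated by one of them.
\end{theorem}

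The first item below is the anti-isolation lemma (see~\cite{PW}), and the second is a weak form of a result of~\cite{BCR}. Put $\mu:=(k+1)4^{k+1}$.

\begin{lemma}\label{lem:iso}
Let $H,v,B$ be as above, and let $P$ range over the sets of at most $k$ vertices other than $v$.
\begin{enumerate}
\item There are at most $\mu$ vertices $b\in B$ such that, for some $P$, the only vertex of $B$ reachable from $v$ in $H-P$ is $b$.
\item In time $4^kn^{O(1)}$ one can compute $B'\subseteq B$ with $|B'|\leq\mu$ such that, for every $P$, if $v$ reaches $B$ in $H-P$, then it reaches $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add a sink $s$ and a path $b\to b'\to s$ for each $b\in B$. If $b$ and $P$ are as in item~1, then $P\cup\{b'\}$ separates $v$ from $s$, and every separator dominating it contains $b'$. So $b'$ is among the at most $\mu$ vertices of important separators of size at most $k+1$. For item~2, as long as $|B|>\mu$, remove from $B$ some $b$ for which $b'$ is not among these vertices, and recompute.
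\end{proof}

\section{General facts}\label{sec:facts}
In this section we prove four hardness criteria. In all of them we assume that $<$ is pp-definable in $\bA$. The first two are reductions from Hitting Set, which is W[2]-hard.

\begin{lemma}\label{lem:convex}
Let $R$ be a pp-definable relation that contains an injective tuple. Suppose that some injective tuple outside $R$ satisfies all inequalities $x<y$ that hold in every injective tuple of $R$. Then $\bA$ is hard.
\end{lemma}
\begin{proof}
The linear extensions of a poset are connected by swaps of adjacent elements. So there are injective tuples $s\in R$ and $t\notin R$ that satisfy these inequalities and differ by swapping adjacent variables $a,b$, where $s_a<s_b$. Since $t_b<t_a$, the formula $R\wedge b<a$ is satisfiable. It becomes unsatisfiable if we add all inequalities common to $s$ and $t$. Adding them one at a time, we find one of them, $u<v$, and a pp-definable relation $R'\ni s$ such that
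\[R'\wedge b<a\text{ is satisfiable},\qquad R'\wedge u<v\text{ implies }a\leq b.\]

Consider a Hitting Set instance with parameter $k$. For each element $e$ introduce a soft constraint $U_e<V_e$, and let $c$ be its cost when $U_e>V_e$. For each set $\{e_1,\dots,e_m\}$ take $m$ crisp copies of $R'$ on new variables, and crisp constraints $u_i<U_{e_i}$, $V_{e_i}<v_i$, and $b_i<a_{i+1}$, with indices modulo $m$. The budget is $ck$.

In an assignment within the budget, at most $k$ elements satisfy $U_e>V_e$. They hit every set, since otherwise $a_i\leq b_i<a_{i+1}$ for all $i$.

Conversely, let $H$ be a hitting set of size at most $k$. Let $J:=[s_a,s_b]$. As $\{u,v\}\neq\{a,b\}$, there is an open interval in $(s_u,s_v)\setminus J$; place $U_e<V_e$ there for all $e\notin H$. In a copy with $e_i\in H$, use a tuple of $R'$ with $b_i$ below $J$ and $a_i$ above $J$. In the other copies, use $s$, except that $a_i<b_i$ are moved within $J$ so that they increase along the cycle, starting after a hit position. For $e\in H$, put $U_e$ above and $V_e$ below everything else. The cost is $c|H|$.
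\end{proof}

\begin{lemma}\label{lem:horn}
Suppose that $\leq$ is pp-definable, and that a pp-definable relation $N(x,y,z)$ implies $(x=y\Rightarrow x\leq z)$ and contains the tuples $x=y=z$ and $z<x<y$. Then $\bA$ is hard.
\end{lemma}
\begin{proof}
For each element $e$ of a Hitting Set instance, take a crisp constraint $0\leq y_e$ and a soft constraint $y_e\leq0$ of cost $c$. For each set $\{e_1,\dots,e_m\}$, take new variables with crisp constraints $x_1=0$, $x_i\leq0$, $x_{m+1}<0$, and $N(x_i,y_{e_i},x_{i+1})$ for $i\in[m]$. If all $y_{e_i}$ are $0$, then all $x_i$ are $0$, which is impossible. If $i$ is least with $y_{e_i}>0$, then $x_j:=\min(0,i-j)$ satisfies the constraints. So cost at most $ck$ is achievable exactly if there is a hitting set of size at most $k$.
\end{proof}

The next criterion uses soft equality, of cost $c$. For rationals $\alpha\neq\beta$, a \emph{chain from $\alpha$ to $\beta$ of length $m$} consists of variables $u_0=\alpha,u_1,\dots,u_m=\beta$ with soft equalities between consecutive ones. It costs at least $c$. If it costs exactly $c$, it has a \emph{position} $p\in[m]$: we have $u_l=\alpha$ for $l<p$ and $u_l=\beta$ for $l\geq p$.

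For $\alpha\neq\beta$ and $\gamma\neq\delta$, write $(\alpha,\beta)\to(\gamma,\delta)$ if an available binary relation contains $(\alpha,\gamma)$ and $(\beta,\delta)$, but not $(\beta,\gamma)$. Impose this relation on corresponding variables of a chain from $\alpha$ to $\beta$ and a chain from $\gamma$ to $\delta$. Then the second position is at most the first, and equal positions are allowed. We say that the second chain is \emph{tied} to the first. With a constant number of intermediate chains, we can do the same for the transitive closure $\to^+$.

\begin{lemma}\label{lem:chain}
Suppose that $\bA$ has soft equality, that $(\alpha_1,\alpha_0)\to^+(\beta_0,\beta_1)$, and that $(\gamma_1,\gamma_0)\to^+(\gamma_0,\gamma_1)$. Suppose that an available relation $N$ contains
\[(\alpha_1,\beta_0,\gamma_i)\text{ and }(\alpha_0,\beta_1,\gamma_i)\text{ for }i\in\{0,1\},\quad\text{and}\quad(\alpha_1,\beta_1,\gamma_0),\]
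but not $(\alpha_1,\beta_1,\gamma_1)$. Then $\bA$ is hard.
\end{lemma}
\begin{proof}
We reduce from Multicoloured Clique with classes $V_1,\dots,V_k$, each a copy of $[n]$. For each $i$, take a chain $z^i$ from $\gamma_1$ to $\gamma_0$ and a chain $\bar z^i$ from $\gamma_0$ to $\gamma_1$ tied to it, both of length $n$. For each pair of classes, with edges $e_1,\dots,e_m$ between them, take a chain $x$ from $\alpha_1$ to $\alpha_0$ and a chain $y$ from $\beta_0$ to $\beta_1$ tied to it, both of length $m$. For each endpoint $a\in V_i$ of $e_l$, impose crisply
\[N(x_{l-1},y_l,z^i_a)\quad\text{and}\quad N(x_{l-1},y_l,\bar z^i_{a-1}).\]
The budget is $c$ times the number of chains, which is $O(k^2)$.

Within this budget every chain has a position. Let $q_i\geq\bar q_i$ be the positions of $z^i$ and $\bar z^i$, and let $p$ be that of $x$. Then $(x_{p-1},y_p)=(\alpha_1,\beta_1)$. For an endpoint $a\in V_i$ of $e_p$, this forces $z^i_a=\bar z^i_{a-1}=\gamma_0$, that is, $q_i\leq a\leq\bar q_i$. Hence $a=q_i$, and $q_1,\dots,q_k$ form a clique. Conversely, given a clique, use its vertices and edges as the positions of the corresponding chains. By the assumptions on $N$, all crisp constraints hold.
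\end{proof}

The last criterion applies when one constraint can be violated in two independent ways. An \emph{order link} of $R$ is a pair $(a,b)$ of distinct variables with $a\preceq_R b$. A \emph{disequality link} is a pair of variables on which the projection of $R$ is $\neq$. Let $P_R$ and $Q_R$ be the sets of first and of second entries of order links. For sets of variables, $P\leq Q$ denotes the conjunction of all $p\leq q$ with $p\in P$ and $q\in Q$, and similarly for $P<Q$.

\begin{lemma}\label{lem:links}
Let $R\in\cM$ contain all its generic tuples. Let $e,f$ be links of $R$ such that no variable of $f$ is $\preceq_R$ a variable of $e$. If one of them is a disequality link, assume that $\bA$ has soft equality. Then $\bA$ is hard. In particular, $R$ implies $P_R\leq Q_R$ unless $\bA$ is hard.
\end{lemma}
\begin{proof}
Say that an assignment is \emph{regular} on a link $(a,b)$ if $a=b$ for an order link within a class, $a<b$ for any other order link, and $a\neq b$ for a disequality link. The links $e$ and $f$ are disjoint. An assignment that is regular on both and puts $e$ entirely below $f$ extends to a generic tuple, and hence to a tuple of $R$.

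We reduce from Multicoloured Biclique: given a bipartite graph with sides $A_1\cup\dots\cup A_k$ and $B_1\cup\dots\cup B_k$, find a biclique with one vertex in each class. This problem is W[1]-hard: take two copies of a Multicoloured Clique instance, and join two vertices from different copies if they are equal, or adjacent and in different classes. We may assume that every vertex has a neighbour in each class of the other side.

For every edge $g$ take one copy of $R$, and let $(a_g,b_g)$ be its copy of $e$. Call $g$ \emph{broken} if $a_g>b_g$, when $e$ is an order link, or if $a_g=b_g$, when $e$ is a disequality link. The constraint of a broken edge is violated. We build a gadget on the variables $a_g,b_g$ and a number $C$, depending only on $k$, with the following properties.
\begin{enumerate}
\item[(i)] The gadget costs at least $C$. If it costs at most $C+k^2$, then there are $v_i\in A_i$ such that, for all $i,j$, some edge from $v_i$ to $B_j$ is broken.
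\item[(ii)] For every choice of $v_i\in A_i$ and of one edge from each $v_i$ to each $B_j$, some assignment of cost $C$ is regular on $(a_g,b_g)$ for all edges $g$ that were not chosen.
\end{enumerate}
The gadget has a separate part for each class $A_i$, which we identify with $[n]$.

If $e$ is an order link, take variables $w_0,\dots,w_n$ and a crisp constraint $w_n<w_0$. For each $v\in[n]$ and each $j$, concatenate the arcs $(a_g,b_g)$ of the edges from $v$ to $B_j$ into a path from $w_{v-1}$ to $w_v$, by identifying variables. Let $C:=0$. Some $v$ has $w_{v-1}>w_v$, which gives~(i). Removing the chosen arcs leaves two acyclic components. Put the component of $w_n$ below that of $w_0$, and make the assignment constant or strictly increasing on each, as required for~(ii).

If $e$ is a disequality link, then $\neq$ is pp-definable. For each $j$, list the edges $g_1,\dots,g_m$ between $A_i$ and $B_j$ in the order of their endpoints in $A_i$. Take chains $u$ from $0$ to $1$ and $\bar u$ from $1$ to $0$ of length $m$, with each soft equality repeated $k^2+1$ times. Add crisp constraints $u_l\neq\bar u_l$, and identify $(a_{g_l},b_{g_l})$ with $(u_{l-1},\bar u_l)$. For each $v\in[n]$, identify over all $j$ the variables $u_l$ for which $g_l$ is the last edge at $v$. Let $C$ be the sum of the minimum costs of all chains. At cost at most $C+k^2$, the chains $u$ and $\bar u$ have a common position $p$, and $g_p$ is the only broken edge in the list. The identifications say exactly that its endpoint in $A_i$ does not depend on $j$. This gives~(i) and~(ii).

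Build the same gadget for $f$ and the classes $B_j$, with its own constants and number $C'$. The budget is $C+C'+k^2$. Within this budget, exactly one copy of $R$ is violated between each $A_i$ and $B_j$. So the vertices given by~(i) on the two sides form a biclique. Conversely, given a biclique, apply~(ii) on both sides and put the first gadget below the second.

For the last statement, let $(a,q)$ and $(p,d)$ be order links. If $p\not\preceq_R q$, they can serve as $e$ and $f$.
\end{proof}

\section{Conditional feedback sets}\label{sec:cfs}
Fix $r\in\mathbb N$. Let $G$ be a digraph on $n\geq2$ vertices with a set $D$ of \emph{deletable} vertices. A \emph{rule} is a triple $(x,S,z)$, where $x,z\notin D$ are vertices and $S\ni x$ is a set of at most $r$ vertices, all reachable from $x$ in $G[S]$. We call $x$ the \emph{root} of the rule.

Given a list of rules and $Y\subseteq D$, the digraph $G_Y$ is obtained from $G-Y$ by adding a \emph{strict arc} $x\to z$ for every rule $(x,S,z)$ such that $S$ is contained in one strong component of $G-Y$. The set $Y$ is a \emph{solution} if no strict arc of $G_Y$ lies on a cycle, where loops count as cycles. \emph{Conditional Feedback Set} asks for a solution of size at most $k$.

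\begin{theorem}\label{thm:cfs}
Conditional Feedback Set has a randomized fpt algorithm.
\end{theorem}

The proof takes the rest of this section. For $v\notin Y$, let $\Reach_Y(v)$ be the set of vertices reachable from $v$ in $G_Y$. The \emph{boundary} $\partial_Y(v)$ is the set of vertices of $Y$ that have an in-neighbour, in $G$, in $\Reach_Y(v)$. For $v\in Y$ we put $\partial_Y(v):=\{v\}$. Note that $w\in\Reach_Y(v)$ implies $\partial_Y(w)\subseteq\partial_Y(v)$.

\begin{lemma}\label{lem:transfer}
Let $Y,Y'\subseteq D$.
\begin{enumerate}
\item If $W$ is a union of strong components of $G_Y$ and avoids $Y'$, then $G_Y[W]\subseteq G_{Y'}$. In particular, $Y'\subseteq Y$ implies $G_Y\subseteq G_{Y'}$.
\item Let $v\notin Y$. If $Y'$ contains $\partial_Y(v)$ and avoids $\Reach_Y(v)$, then $\Reach_{Y'}(v)=\Reach_Y(v)$, the digraphs $G_Y$ and $G_{Y'}$ agree on this set, and $\partial_{Y'}(v)=\partial_Y(v)$.
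\end{enumerate}
\end{lemma}
\begin{proof}
A strict arc with its root in $W$ comes from a strong component of $G-Y$ inside $W$, and this component is still strongly connected in $G-Y'$. For item~2, no arc of $G-Y$ or of $G-Y'$ leaves $\Reach_Y(v)$. So these two digraphs have the same strong components inside this set, and the same strict arcs start there.
\end{proof}

We will use iterative compression~\cite{RSV}. Until the end of Lemma~\ref{lem:terminal}, fix a non-empty inclusion-minimal solution $T$, and assume that $L_0:=D\setminus T$ contains a solution of size at most $k$. The solutions of minimum size in $L_0$ are called \emph{optimal}. For $Y\subseteq L_0$ put
\[\safe(Y):=Y\cup\{v\notin Y\mid\Reach_Y(v)\cap T=\emptyset\}.\]
By Lemma~\ref{lem:transfer}, this set is monotone in $Y$.

\begin{lemma}\label{lem:exchange}
If $X$ is a solution and $X\subseteq\safe(X')$, then $X'$ is a solution. In particular, if $X$ is optimal, then no $u\in X$ lies in $\safe(X\setminus\{u\})$.
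\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transfer}(1), a strong component of $G_{X'}$ that contains a strict arc meets every solution. So it meets $T$. Then it avoids $\safe(X')$, and hence cannot meet $X$.
\end{proof}

There may be many optimal solutions, and we need to prefer one of them consistently. We do so at random. Let $L_{\ell+1}$ contain each vertex of $L_\ell$ independently with probability $1/2$. Put
\[\Lambda:=\lceil\log_2n\rceil+2,\qquad M:=2^k(k+2)\Lambda.\]
For non-empty $P\subseteq L_0$, let $\ell(P)$ be the largest $\ell$ with $P\subseteq L_\ell$. An optimal solution $X$ is \emph{lean} if there is no non-empty $P\subseteq X$ that admits $M$ pairwise disjoint sets $P'\subseteq L_{\ell(P)}$ such that $|P'|\leq|P|$ and $(X\setminus P)\cup P'$ is a solution.

\begin{lemma}\label{lem:lean}
With probability at least $1/2$, the set $L_\Lambda$ is empty and a lean solution exists.
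\end{lemma}
\begin{proof}
We have $L_\Lambda\neq\emptyset$ with probability at most $1/4$. A \emph{completion} of a set $Y$ is a non-empty set $P'$, disjoint from $Y$, such that $Y\cup P'$ is optimal. Fix $Y$ with $|Y|<k$ and $\ell<\Lambda$, and condition on $L_\ell$. If $L_\ell$ contains $M$ disjoint completions, then $L_{\ell+1}$ contains none with probability at most $(1-2^{-k})^M\leq e^{-(k+2)\Lambda}$. There are at most $n^k\Lambda\leq2^{(k+1)\Lambda}$ pairs $(Y,\ell)$, so this happens for some pair with probability at most $1/4$.

Suppose that neither failure occurs. Choose an optimal $X$ for which $(|X\cap L_1|,|X\cap L_2|,\dots)$ is lexicographically largest. If $P$ witnessed that $X$ is not lean, then by optimality the sets $P'$ would be completions of $X\setminus P$. So some completion would lie in $L_{\ell(P)+1}$. Replacing $P$ by it would increase the vector.
\end{proof}

From now on assume that $L_\Lambda=\emptyset$, and fix a lean solution $X$, which is unknown to the algorithm. For every vertex $w$ we maintain a \emph{list} $\cL(w)$ of subsets of $L_0$ of size at most $k$. Initially it contains $\emptyset$, and also $\{w\}$ if $w\in L_0$. The aim is to have $\partial_X(w)\in\cL(w)$ for all $w\in\safe(X)$.

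Call $v\notin X$ \emph{ready} if every $w\in\Reach_X(v)$ that does not reach $v$ in $G_X$ satisfies $w\in\safe(X)$ and $\partial_X(w)\in\cL(w)$. The next lemma guesses the boundary of a ready vertex.

\begin{lemma}\label{lem:gen}
Suppose that all lists have length at most $\lambda$. For every vertex $v$ one can compute a family $\Gen(v)$ of at most
\[\lambda':=\big(k\mu((r+1)\lambda+\Lambda M)+1\big)^k\]
subsets of $L_0$ of size at most $k$, such that $\partial_X(v)\in\Gen(v)$ if $v$ is ready. The time is polynomial in $\lambda'$ and the input size.
\end{lemma}
\begin{proof}
Let $v$ be ready and $Y:=\partial_X(v)$. We first claim that every rule $(x,S,z)$ with $x\in\Reach_X(v)$ has a vertex $w\in S\cup\{z\}$ with
\begin{equation}\label{eq:w}
w\in\safe(X),\qquad\partial_X(w)\subseteq Y,\qquad\partial_X(w)\in\cL(w).
\end{equation}
If $S$ meets $X$, take the first vertex of $X$ on a path from $x$ to $X$ in $G[S]$. Otherwise $S\subseteq\Reach_X(v)$, and we may take any $w\in S$ that does not reach $v$. If there is none, then $S$ lies in the strong component of $v$ in $G_X$. This component has no strict arc, so it is a strong component of $G-X$. Hence the strict arc $x\to z$ is present, $z$ does not reach $v$, and we take $w:=z$.

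Given $U\subsetneq Y$, we will compute at most $k\mu((r+1)\lambda+\Lambda M)$ \emph{candidates}, one of which lies in $Y\setminus U$. Starting from $U=\emptyset$, branching $k$ times, and collecting all sets encountered then proves the lemma.

Call a rule $(x,S,z)$ \emph{live} if $S\cup\{z\}$ avoids $\safe(U)$, and let $B$ be the set of roots of live rules. Let $W$ be the set of vertices reachable from $v$ in $G-X$, without using strict arcs. We take the candidates from both of the following cases.

\emph{Case 1: $W$ meets $B$.} Apply Lemma~\ref{lem:iso}(2) to $G-U$. The resulting set $B'$ meets $W$. For each $x\in B'$ fix a live rule $(x,S,z)$, and take as candidates all vertices that occur in the lists of the vertices in $S\cup\{z\}$. For $x\in B'\cap W$, let $w$ be as in~\eqref{eq:w}. If $\partial_X(w)\subseteq U$, then $w\in\safe(U)$, either because $w\in U$ or by Lemma~\ref{lem:transfer}(2). This is impossible for a live rule. So $\partial_X(w)$ contains a candidate from $Y\setminus U$.

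\emph{Case 2: $W$ avoids $B$.} Let $P\subseteq Y\setminus U$ be the set of out-neighbours of $W$ outside $W$ in $G-U$. It separates $v$ from $B$ in $G-U$, and the set reachable from $v$ after its deletion is $W$.

We check that $P\neq\emptyset$. Let $u\in Y\setminus U$, and take a path in $G_X$ from $v$ to an in-neighbour of $u$. By Lemma~\ref{lem:exchange} we have $u\notin\safe(U)$. As $G_X\subseteq G_U$, no vertex that reaches this path in $G_X$ lies in $\safe(U)$. So a first strict arc on the path would come from a live rule with its root in $W$. Hence the path has no strict arc, and $u\in P$.

Next, let $P'\subseteq L_0$ be a separator in $G-U$ that dominates $P$. We claim that $X':=(X\setminus P)\cup P'$ is a solution. Otherwise some strong component $K$ of $G_{X'}$ contains a strict arc. Then $K$ meets both $T$ and $X$, so it contains a vertex of $P\setminus P'$. By domination, this vertex is reachable from $v$ in $G-U-P'$. Continue inside $K$ up to the first strict arc. Its root is still reachable from $v$ in $G-U-P'$. Its rule has $S\cup\{z\}\subseteq K$ and is live, because $K$ meets $T$ and $G_{X'}\subseteq G_U$. This contradicts that $P'$ separates $v$ from $B$.

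For each $\ell<\Lambda$ compute sets $A_1,\dots,A_M$, where $A_i$ is the union of the important separators of size at most $k$ with permitted set $L_\ell\setminus(U\cup A_1\cup\dots\cup A_{i-1})$. Take all their vertices as candidates. If $P$ avoided all $A_i$ for $\ell=\ell(P)$, it would be dominated by $M$ disjoint separators in $L_{\ell(P)}$. This contradicts that $X$ is lean.
\end{proof}

We extend the lists in rounds $j=1,\dots,k$, where round $j$ treats the boundaries of size $j$. Say that $v$ \emph{sees} $Y$ if $v\in\safe(Y)\setminus Y$ and $\partial_Y(v)=Y$. It is a \emph{base} of $Y$ if moreover every $w\in\Reach_Y(v)$ that sees $Y$ reaches $v$ in $G_Y$; every such $w$ is then a base as well. If $v$ sees $Y$, then $\Reach_Y(v)$ contains a base: among its vertices that see $Y$, take one whose reachable set is minimal.

In round $j$ we compute $\Gen(v)$ for all $v$ from the current lists. Let $\mathcal C$ be the family of all $j$-element sets that occur. We \emph{keep} $Y\in\mathcal C$ if it passes three tests.
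\begin{enumerate}
\item[(a)] No $u\in Y$ lies in $\safe(Y\setminus\{u\})$.
\item[(b)] Every $w\in\safe(Y)$ with $\partial_Y(w)\neq Y$ has $\partial_Y(w)\in\cL(w)$, and every base $w$ of $Y$ has $Y\in\Gen(w)$.
\item[(c)] For each non-empty $P\subseteq Y$, let $\mathcal F(Y,P)$ be the family of sets $P'\subseteq L_{\ell(P)}$ with $|P'|=|P|$ such that $Y':=(Y\setminus P)\cup P'$ lies in $\mathcal C$ and $Y\subseteq\safe(Y')$. A greedily chosen maximal subfamily of pairwise disjoint sets has fewer than $M$ members.
\end{enumerate}
At the end of the round, each kept set is added to the lists of all vertices that see it.

\begin{lemma}\label{lem:complete}
After round $j$, every $v\in\safe(X)$ with $|\partial_X(v)|\leq j$ satisfies $\partial_X(v)\in\cL(v)$.
\end{lemma}
\begin{proof}
The initial lists take care of $j=0$ and of $v\in X$. So let $v\notin X$, and let $Y:=\partial_X(v)$ have size $j$. By Lemma~\ref{lem:transfer}(2), $v$ sees $Y$.

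For every $w\in\safe(Y)\setminus Y$, the set $\Reach_Y(w)$ lies in $\safe(Y)\setminus Y$, so it avoids $X$ by Lemma~\ref{lem:exchange}. By Lemma~\ref{lem:transfer}(2), $w$ lies in $\safe(X)$ and has the same reachable subgraph and boundary for $X$ as for $Y$. The induction hypothesis now gives the first half of~(b), and shows that every base of $Y$ is ready. Lemma~\ref{lem:gen} gives the second half of~(b). Since a base exists, $Y\in\mathcal C$.

Test~(a) holds by Lemma~\ref{lem:exchange}. By the same lemma, $(X\setminus P)\cup P'$ is a solution for every $P'\in\mathcal F(Y,P)$. So~(c) holds because $X$ is lean.
\end{proof}

The family $\mathcal C$ may have size linear in $n$. The main point is that each vertex sees only few of the kept sets.

\begin{lemma}\label{lem:short}
Suppose that all lists have length at most $\lambda$ before round $j$. Put $d:=k(\lambda+\lambda'+M)$ and $m:=\Lambda(2d+1)(\mu+1)$. Then round $j$ adds at most $k!\,m^k$ sets to each list.
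\end{lemma}
\begin{proof}
Suppose that $v$ sees more kept sets. By the sunflower lemma~\cite{ER}, there are $m$ of them of the form $Y_a=Y_0\cup P_a$, where the \emph{petals} $P_a$ are non-empty and disjoint from each other and from $Y_0$. Restrict to at least $m/\Lambda$ indices with the same $\ell(P_a)$. For each $a$, choose a base $v_a\in\Reach_{Y_a}(v)$ of $Y_a$. Call an ordered pair $(a,b)$ of distinct indices \emph{dependent} if
\[\Reach_{Y_a}(v_a)\cap P_b\neq\emptyset\qquad\text{or}\qquad Y_a\subseteq\safe(Y_b).\]

Fix $b$ and $u\in P_b$, and suppose that $u\in\Reach_{Y_a}(v_a)$. If $u$ sees $Y_a$, then it is a base, and $Y_a\in\Gen(u)$ by~(b). Otherwise $\partial_{Y_a}(u)\in\cL(u)$ by~(b). This boundary meets $P_a$, since otherwise $u\in\safe(Y_0)$, contrary to test~(a) for $Y_b$. So it determines $a$. Hence each $b$ occurs in at most $k(\lambda+\lambda')$ dependent pairs $(a,b)$ of the first kind.

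For fixed $a$, the petals $P_b$ in pairs of the second kind are disjoint members of $\mathcal F(Y_a,P_a)$. Each meets a member of the maximal subfamily from~(c), so there are fewer than $kM$ of them. By Tur\'an's theorem, there is a set $I$ of more than $\mu$ indices without dependent pairs.

For distinct $a,b\in I$ we have
\begin{equation}\label{eq:private}
v_a\notin\Reach_{Y_b}(v).
\end{equation}
Indeed, $\Reach_{Y_a}(v_a)$ avoids $Y_b$. So by Lemma~\ref{lem:transfer}(1), $v_a$ reaches all of $Y_a\setminus Y_b$ in $G_{Y_b}$. If~\eqref{eq:private} failed, this would give $Y_a\subseteq\safe(Y_b)$.

It remains to turn~\eqref{eq:private} into a statement about one ordinary digraph. Let $H:=G_{Y_0\cup T}$. Since $\Reach_{Y_a}(v)$ avoids $T$, the subgraph that $G_{Y_a}$ induces on this set is contained in $H$. The vertices on walks from $v$ to $v_a$ in $G_{Y_a}$ form a union of strong components. By~\eqref{eq:private} and Lemma~\ref{lem:transfer}(1), this union meets $P_b$. So in $H$ some vertex of $P_b$ reaches $v_a$, while $v_b$ reaches every vertex of $P_b$. Therefore all $v_a$ with $a\in I$ lie in one strong component $K$ of $H$. As $H\subseteq G_T$, the component $K$ contains no strict arc.

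Let $H'$ be the subgraph of $H$ induced by the vertices that reach $K$. For $b\in I$, every vertex of $P_b$ in $H'$ lies in $K$. The root of a strict arc of $H'$ does not lie in $K$, so its strong component avoids $P_b$, and the arc is present in $G_{Y_b}$. Thus $H'-P_b\subseteq G_{Y_b}$. Moreover, a path from $v$ to $v_b$ in $G_{Y_b}$ lies in $H'-P_b$. By~\eqref{eq:private}, the only vertex of $\{v_a\mid a\in I\}$ reachable from $v$ in $H'-P_b$ is $v_b$. This holds for more than $\mu$ indices $b$, contradicting Lemma~\ref{lem:iso}(1).
\end{proof}

Consequently, all lists and all families $\Gen(v)$ have size at most $\Lambda^{g(k)}$ for a computable function $g$. This includes the families computed from the final lists, which we use next.

\begin{lemma}\label{lem:terminal}
After round $k$ there is $t\in T$ with $\emptyset\neq\partial_X(t)\in\Gen(t)$.
\end{lemma}
\begin{proof}
Choose $t\in T$ with $\Reach_X(t)$ minimal. Every vertex of $T$ in this set reaches $t$. So every vertex of this set that does not reach $t$ lies in $\safe(X)$, and $t$ is ready by Lemma~\ref{lem:complete}.

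By minimality of $T$, some strong component of $G_{T\setminus\{t\}}$ contains a strict arc, and it must contain $t$. Hence $t$ reaches a cycle with a strict arc in $G_\emptyset$. If $\partial_X(t)$ were empty, this cycle would lie in $G_X$ by Lemma~\ref{lem:transfer}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cfs}]
To \emph{delete} $u\in D$, we remove it from $G$ together with all rules that contain it. Then $Y$ is a solution of the new instance exactly if $Y\cup\{u\}$ is a solution of the old one. If $D$ is not a solution, we reject. Otherwise we delete all of $D$ and restore its vertices one at a time. So it suffices to find a solution of size at most $k$ when a solution $T$ of size at most $k+1$ is given.

Shrink $T$ to a minimal solution. If it is empty we are done, and otherwise we fail if $k=0$. Choose the sets $L_\ell$, and fail if $L_\Lambda\neq\emptyset$. Run the $k$ rounds, and let $Z$ be the union of $T$ and of all members of $\Gen(t)$ for $t\in T$. If there is a solution of size at most $k$, then with probability at least $1/2$ we obtain a set $Z$ that meets one, by Lemmas~\ref{lem:lean} and~\ref{lem:terminal}. For each $u\in Z$, delete $u$ and recurse with $T\setminus\{u\}$ and $k-1$.

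The success probability is at least $2^{-k}$. The running time is $\Lambda^{g'(k)}n^{O(1)}$ for a computable $g'$. This is fpt time, since $(\log n)^{g'(k)}\leq f(k)\,n$ for a computable $f$.
\end{proof}

\section{Temporal MinCSPs}\label{sec:temp}
We now define the tractable classes, give their algorithms, and show that all other templates are hard.

\subsection{Preliminaries on temporal CSPs}
Let $\lex$ be a binary operation on $\Q$ that orders pairs lexicographically, and let $R^{\mathrm{mix}}(x,y,z)$ be the relation $x=y\vee(z<x\wedge z<y)$.

\begin{theorem}[\cite{BK,BGR}]\label{thm:bk}
Suppose that $\CSP(\bA)$ is not NP-hard.
\begin{enumerate}
\item $\bA$ is preserved by a constant operation, or is preserved by all permutations of $\Q$, or pp-defines $<$.
\item If $\bA$ pp-defines $<$, then it is preserved by $\lex$, or pp-defines $R^{\mathrm{mix}}$ or its dual.
\end{enumerate}
\end{theorem}

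Item~1 follows from~\cite[Theorem 20]{BK}. For item~2, the classification in~\cite{BK} shows that, up to duality, $\bA$ is preserved by one of the operations called ll and pp there. The first gives preservation by $\lex$. If only the second applies, then $R^{\mathrm{mix}}$ is pp-definable by~\cite[Theorem 5.1]{BGR}. These facts are also collected in~\cite[Section 5.1]{BBS}.

\begin{theorem}[\cite{OW}]\label{thm:ow}
Let $\bA$ be preserved by all permutations of $\Q$. Ignore empty relations, and variables on which a relation does not depend. Then $\bA$ is hard unless one of the following holds.
\begin{enumerate}
\item All relations contain the constant tuples.
\item All relations are conjunctions of disjunctions of disequalities.
\item Each relation is $x\neq y\wedge y\neq z\wedge x\neq z$, or is a conjunction of equalities and disequalities that all contain one common variable.
\end{enumerate}
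\end{theorem}

\begin{theorem}[\cite{OPW}]\label{thm:opw}
The structure $(\Q;\leq,\neq)$ is hard.
\end{theorem}

The \emph{graph} of a 2-CNF formula joins two variables if they share a clause. It is \emph{$2K_2$-free} if any two disjoint edges are joined by a third edge.

\begin{theorem}[{\cite[Theorem 1.2]{KKPW}}, in the form stated in~\cite{OPW}]\label{thm:kkpw}
The Boolean MinCSP in which every constraint is a 2-CNF formula with a $2K_2$-free graph is fixed-parameter tractable in the budget plus the maximum arity.
\end{theorem}

\subsection{Fixed-parameter tractability results}

\begin{definition}\label{def:classes}
Let $R$ be a non-empty temporal relation.
\begin{itemize}
\item $R$ is a \emph{max-hub} if, for some sets $P,Q$ of variables, which may overlap or be empty, it is defined by $P\leq Q$ together with any number of clauses
\[p<\max(q_1,\dots,q_m,z),\qquad p\in P,\quad q_1,\dots,q_m\in Q,\quad m\geq1,\]
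where $z$ is an arbitrary variable. A \emph{min-hub} is the dual of a max-hub.
\item $R$ is \emph{open} if there are sets $P,Q$ with $|P\cap Q|\leq1$ such that the following holds for the conjunction $O$ of all $p<q$ with $p\in P$ and $q\in Q\setminus\{p\}$: we have $R\subseteq O$, and $R$ contains all injective tuples of $O$.
\item $R$ is \emph{simple} if it is defined by a conjunction of atoms with the relations $<,=,\neq$ that has one of the following shapes.
\begin{itemize}
\item A \emph{star}: all atoms contain one common variable, the \emph{centre}.
\item A \emph{triangle}: the atoms involve at most three variables.
\item A \emph{biclique}: $P<Q$ for disjoint non-empty sets $P,Q$, possibly with one further atom $u\neq v$, where $\{u,v\}=P$ or $\{u,v\}=Q$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:alg-hub}
If all relations in $\cM$ are max-hubs, or all are min-hubs, or all are open, then $\MinCSP(\bA)$ has a randomized fpt algorithm.
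\end{lemma}
\begin{proof}
For max-hubs we reduce to Conditional Feedback Set. The variables become undeletable vertices. Each constraint becomes a deletable vertex $h$, with arcs $p\to h$ for $p\in P$ and $h\to q$ for $q\in Q$. Each of its clauses becomes the rule $(p,\{p,h,q_1,\dots,q_m\},z)$. We claim that $Y$ is a solution exactly if the constraints outside $Y$ are satisfiable.

Given a satisfying assignment, give each remaining $h$ a value between $P$ and $Q$. Arcs of $G-Y$ are then weakly increasing, so the strong components of $G-Y$ are constant. By the clauses, strict arcs are strictly increasing, and hence lie on no cycle.

Conversely, let $Y$ be a solution, and number the strong components of $G_Y$ in topological order. They contain no strict arcs, so they are the strong components of $G-Y$. Every remaining constraint satisfies $P\leq Q$. If $p=q_1=\dots=q_m$ in one of its clauses, then these vertices and $h$ lie in one component. So the strict arc $p\to z$ is present, and $p<z$. Now apply Theorem~\ref{thm:cfs}.

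The case of min-hubs is dual. If all relations are open, replace each by its relation $O$, which is a max-hub. This does not change the optimum, because every assignment can be made injective while keeping all its strict inequalities.
\end{proof}

For simple relations we use the encoding of~\cite{OPW}. The additional step is to guess how each constraint is violated, which makes the Boolean constraints $2K_2$-free.

\begin{lemma}\label{lem:alg-simple}
If all relations in $\cM$ are simple, then $\MinCSP(\bA)$ has a randomized fpt algorithm.
\end{lemma}
\begin{proof}
A biclique can be replaced by the constraint $P<h$, including the atom $u\neq v$ if it lies on $P$, and crisp atoms $h<q$ for $q\in Q$, where $h$ is new. If the atom lies on $Q$, we proceed dually. So we may assume that all constraints are stars or triangles, without unused variables.

By iterative compression, we are given at most $k+1$ constraints and an assignment $s$ with values in $(0,1)$ that satisfies all the others. Guess the order type that a solution induces on the variables of these constraints, and pin them accordingly to values in $[q]$, where $q=O(k)$. Remove these constraints, and decrease $k$ by the number of them that the pinned values violate.

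For each variable $v$ and $i\in[q]$, introduce Boolean variables $[v\geq i]$, $[v>i]$, and $[v=i]$. Each Boolean literal describes a set of values of $v$. Crisply forbid all contradictory pairs of literals on the same variable, and require $[v=i]$ if $v$ is pinned to $i$. A \emph{conflict} of a constraint $C$ is a pair of literals on distinct variables of $C$ that cannot both hold in a tuple satisfying $C$.

For each $C$, choose for each of its variables, uniformly at random, one of the $2q+1$ points and open intervals determined by $[q]$. Let $\mathcal T_C$ be the set of literals that this choice makes true. Forbid all conflicts inside $\mathcal T_C$ by a single Boolean constraint, and forbid each other conflict crisply.

Suppose that an assignment respects the pins and violates at most $k$ constraints. With probability $(2q+1)^{-O(k)}$, the random choices agree with it on all violated constraints. Then it gives a Boolean assignment of cost at most $k$.

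Conversely, take a Boolean assignment of cost at most $k$. Let $\pi(v)$ be the number of true variables among all $[v\geq i]$ and $[v>i]$. Note that $[v=i]$ forces $\pi(v)=2i-1$. Give $v$ the value $\pi(v)$ if some $[v=i]$ is true, and the value $\pi(v)+s(v)$ otherwise. The pinned variables get the guessed order type. Let $C$ be a constraint all of whose conflicts are avoided; we check its atoms.
\begin{itemize}
\item For $x=y$, the Boolean variables of $x$ and $y$ agree, and $s(x)=s(y)$.
\item For $x\neq y$, the variables $[x=i]$ and $[y=i]$ are never both true, and $s(x)\neq s(y)$.
\item For $x<y$, we have $\pi(x)\leq\pi(y)$, with equality only if both are even, and $s(x)<s(y)$.
\end{itemize}
In each case the atom holds, so at most $k$ constraints are violated.

To apply Theorem~\ref{thm:kkpw}, we show that any two disjoint conflicts $\{\lambda_1,\lambda_2\}$ and $\{\lambda_3,\lambda_4\}$ in $\mathcal T_C$ are joined by a third. If $C$ is a star, let $c$ be its centre. If $C$ is a triangle, let $c$ be a variable involved in both conflicts. Let $S_i$ be the set of values of $c$ in the tuples that satisfy $C\wedge\lambda_i$. Each $S_i$ is $\Q$, a ray, a point, or the complement of a point. By the choice of $c$, we have $S_1\cap S_2=S_3\cap S_4=\emptyset$.

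If some $S_i$ is a point, it is disjoint from a member of the other pair. Otherwise each pair consists of a downward and an upward ray, and the smaller downward ray is disjoint from both upward rays. Two literals of $\mathcal T_C$ with disjoint sets lie on distinct variables and form a conflict, as required. Finally, the solution needed for the next compression step is obtained from the Boolean decision algorithm by self-reduction.
\end{proof}

\subsection{Expressibility of hard relations}
Our first lemma shows that each pp-definable relation is controlled by its quasi-order, except on tuples with additional equalities.

\begin{lemma}\label{lem:generic}
Suppose that $\bA$ pp-defines $<$ and is not hard. Then every non-empty pp-definable relation contains all its generic tuples.
\end{lemma}
\begin{proof}
The formula $\exists y\,(R^{\mathrm{mix}}(x,y,z)\wedge u<y)$ defines $u<x\vee z<x$, to which Lemma~\ref{lem:convex} applies. The dual case is the same. So $\bA$ is preserved by $\lex$, by Theorem~\ref{thm:bk}.

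Let $R$ be non-empty and pp-definable. By projecting, we may assume that its classes are singletons. Combining tuples of $R$ with $\lex$ gives an injective tuple $s\in R$. If $x\not\preceq_R y$, then some $t\in R$ has $t_y<t_x$, and $\lex(t,s)$ is an injective tuple of $R$ with $y<x$. So the inequalities common to the injective tuples of $R$ are those given by $\preceq_R$, and the claim follows from Lemma~\ref{lem:convex}.
\end{proof}

We use this lemma without further mention in the next two proofs. The first treats templates that can express $\leq$.

\begin{lemma}\label{lem:hub}
Suppose that $\bA$ pp-defines $<$ and $\leq$ and is not hard. Then all relations in $\cM$ are max-hubs, or all are min-hubs.
\end{lemma}
\begin{proof}
The structure has soft equality. It does not pp-define $\neq$: otherwise we could repeat the soft constraints for $\leq$ and $\neq$ until their costs agree, and apply Theorem~\ref{thm:opw}. Let
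\[F(x,x',y):\iff x\leq y\wedge x'\leq y\wedge(x<y\vee x'<y).\]

\emph{Step 1: if $\bA$ is not preserved by $\max$, then it pp-defines $F$.}
Let $s,t\in R$ and $u:=\max(s,t)\notin R$. Introduce one new variable for each value in $u$, and order these variables strictly, like the values. Require each variable of $R$ to be at most the new variable for its value in $u$. Each of these inequalities can be tight, as $s$ or $t$ shows. They cannot all be tight, since $u\notin R$.

Take a minimal set of them that cannot be tight simultaneously, and turn all but two of its members into equations. We obtain a pp-formula $\psi$ that implies $x\leq y$ and $x'\leq y'$, where each of $x=y$ and $x'=y'$ is possible, but not both. We may assume that $y$ and $y'$ are the same variable or that $\psi$ implies $y<y'$.

In the first case, $\psi$ allows $x'<x=y$ and $x<x'=y$, and hence the generic tuples $x<x'<y$ and $x'<x<y$. It also allows $x=x'<y$, because $\neq$ is not pp-definable. So its projection to $(x,x',y)$ is $F$.

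In the second case, $\psi$ allows $x<y<x'=y'$. Suppose that it also allows $x=y<x'<y'$. Then it allows the generic tuple $x<y<x'<y'$. So on tuples with $x\leq y<x'\leq y'$, the projection $N(x,y,x',y')$ of $\psi$ says exactly that $x\neq y$ or $x'\neq y'$. Substituting a constant into each of the two pairs shows that $(\alpha,\beta)\to(\gamma,\delta)$ whenever $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$ lie in disjoint intervals. Hence $\to^+$ holds between all pairs. Now Lemma~\ref{lem:chain} applies to $N(x,y,3,z)$ with $\alpha_1=\beta_1=1$, $\alpha_0=0$, $\beta_0=2$, $\gamma_1=3$, $\gamma_0=4$, a contradiction.

Thus the projection $N'(x,y,x')$ of $\psi$ implies $(x=y\Rightarrow x'\leq y)$ and contains $x<y<x'$. By the dual of Lemma~\ref{lem:horn}, it contains no constant tuple. So its only tuple with $x=y$ is $x'<x=y$. Therefore $\exists x'\,(N'(x,y,x')\wedge w\leq x'\wedge w\leq y)$ defines $F(x,w,y)$.

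\emph{Step 2: $\bA$ is preserved by $\max$ or by $\min$.}
Otherwise it pp-defines $F$ and its dual $F^*$. The relation $F(u,v,2)$ shows $(1,2)\to(2,1)$, and $F^*(u,v,0)$ shows $(1,0)\to(0,1)$. So Lemma~\ref{lem:chain} applies to $F^*$ with $\alpha_1=\beta_1=\gamma_1=1$, $\alpha_0=\beta_0=2$, and $\gamma_0=0$.

\emph{Step 3: if $\bA$ is preserved by $\max$, then every $R\in\cM$ is a max-hub.}
By Lemma~\ref{lem:links}, $R$ implies $P_R\leq Q_R$. Let $t\notin R$ satisfy $P_R\leq Q_R$. We need a clause as in Definition~\ref{def:classes} that holds in $R$ and fails in $t$.

There is a variable $p$ such that no $s\in R$ satisfies $s\leq t$ and $s_p=t_p$, since otherwise $t$ would be a maximum of tuples of $R$. Put
\[Y:=\{q\neq p\mid p\preceq_R q,\ t_q=t_p\},\qquad Z:=\{z\mid p\not\preceq_R z,\ t_z\leq t_p\},\]
and let $R':=R\wedge\bigwedge_{q\in Y}q=p$. All variables outside $Y\cup Z\cup\{p\}$ are above $p$ in $t$. No tuple of $R'$ has all of $Z$ strictly below $p$. Otherwise we could move $p$ to $t_p$, the smaller entries far down, and the larger entries close to $t_p$, and would obtain a tuple $s$ as excluded above.

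If $R'$ is empty, then $Y\neq\emptyset$, and $p<\max(Y\cup\{p\})$ is the required clause. Otherwise $p\preceq_{R'}z$ for some $z\in Z$, since $R'$ contains its generic tuples. In particular $Y\neq\emptyset$. The projection of $R\wedge\bigwedge_{q\in Y}q\leq y$ to $(p,y,z)$, with $y$ new, implies $(p=y\Rightarrow p\leq z)$ and contains $z<p<y$. By Lemma~\ref{lem:horn} it contains no constant tuple. So $R'$ implies $p<z$, and $p<\max(Y\cup\{z\})$ is the required clause.

The case of $\min$ is dual.
\end{proof}

Without $\leq$, a soft equality forces all relations to be conjunctions of binary ones.

\begin{lemma}\label{lem:simple}
Suppose that $\bA$ pp-defines $<$ but not $\leq$, has soft equality, and is not hard. Then all relations in $\cM$ are simple.
\end{lemma}
\begin{proof}
Since $\leq$ is not pp-definable, two variables that are equal in some tuple of a pp-definable relation lie in one class or are incomparable.

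If $\neq$ is pp-definable, it shows $(1,0)\to(0,2)\to(2,1)$, and $(\gamma_1,\gamma_0)\to(\gamma_0,\gamma_1)$ for all $\gamma_0\neq\gamma_1$. So Lemma~\ref{lem:chain} excludes the following situation.
\begin{itemize}
\item[$(*)$] The relation $\neq$ is pp-definable, and an available relation contains $(0,1,\gamma_i)$ and $(1,2,\gamma_i)$ for $i\in\{0,1\}$, and $(1,1,\gamma_0)$, but not $(1,1,\gamma_1)$.
\end{itemize}
In Steps 1--3, $R$ is any non-empty pp-definable relation. A tuple \emph{respects} $R$ if it satisfies all binary projections of $R$.

\emph{Step 1: if $x\not\preceq_R z$, $y\not\preceq_R z$, and $R\wedge x=y$ is satisfiable, then so is $R\wedge z<x=y$. The dual also holds.}
Suppose not. Then $x$ and $y$ are not in one class, so they are incomparable, and $R$ has generic tuples with $z<x<y$ and with $z<y<x$. Hence $R\wedge z<x\wedge z<y$ projects to $x\neq y$. The projection of $R\wedge z<w$ to $(x,y,w)$, with $w$ new, gives~$(*)$ with $\gamma_1=-1$ and $\gamma_0=3$. The dual statement follows since the hypotheses of the lemma are self-dual.

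\emph{Step 2: if $t$ respects $R$, $t_x=t_y$, and $t_a=t_b$, then $R\wedge x=y\wedge a=b$ is satisfiable.}
Suppose not. Each equation on its own is satisfiable with $R$. So $x,y$ are incomparable, $a,b$ are incomparable, and these variables lie in three or four classes.

In the case of three classes, their representatives have the same value in $t$, so any two of them can be equal in $R$. They are therefore pairwise incomparable. By Step~1, the projection to them contains every tuple with exactly two equal entries. It also contains all injective tuples, but no constant tuple. This gives~$(*)$ with $\gamma_1=1$ and $\gamma_0=3$.

In the case of four classes, assume $t_x\leq t_a$. Then neither $a$ nor $b$ is $\preceq_R$ one of $x,y$. By Step~1 the same holds in $R\wedge x=y$ and in $R\wedge a=b$. Take generic tuples of these two relations and of $R$. After possibly exchanging $x$ with $y$ and $a$ with $b$, we see that $R$ allows
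\[x=y<a<b,\qquad x<y<a=b,\qquad x<y<a<b.\]
The projection of $R\wedge x=y$ to $(a,b)$ is $\neq$ or $<$. In the latter case $R\wedge b<a$ projects to $x\neq y$. So $\neq$ is pp-definable, and the projection of $R\wedge a=3$ to $(x,y,b)$ gives~$(*)$ with $\gamma_1=3$ and $\gamma_0=4$.

\emph{Step 3: every tuple $t$ that respects $R$ lies in $R$.}
Let $t_x=t_y$. We claim that $t$ respects $R\wedge x=y$. For a pair with $t_a=t_b$, this is Step~2. For a pair with $t_b<t_a$, add a new variable $b'$ with $t_{b'}:=t_a$. The extended tuple respects $R\wedge b<b'$, because $R$ allows $b<u$ for every $u$ with $t_u\geq t_a$. By Step~2, this relation has a tuple with $x=y$ and $a=b'$, and hence with $b<a$. This proves the claim. After adding all equations that hold in $t$, we reach a subrelation of $R$ for which $t$ is generic. So $t\in R$.

\emph{Step 4: every $R\in\cM$ is simple.}
By Step~3, $R$ is the conjunction of the atoms $<$, $=$, and $\neq$ on its links. By Lemma~\ref{lem:links}, for any two links $e,f$, some variable of $f$ is $\preceq_R$ some variable of $e$. Moreover, $R$ implies $P\leq Q$ for $P:=P_R$ and $Q:=Q_R$. We call the disequality links \emph{edges}. The two variables of an edge are incomparable.

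Suppose that there is $c\in P\cap Q$. Comparing an edge with order links $(p,c)$ and $(c,q)$ shows that it has a variable $\preceq_R c$ and a variable $\succeq_R c$. These must be the same variable, so every edge meets the class of $c$. Hence $R$ is a star with centre $c$.

If $P=Q=\emptyset$, then any two edges intersect, so they form a star or a triangle.

Otherwise $P$ and $Q$ are disjoint and non-empty, and the order links say $P<Q$. No edge meets both $P$ and $Q$. Comparing with the links $(p,q)$ shows that an edge avoiding $Q$ contains $P$, and that an edge avoiding $P$ contains $Q$. An edge of the first kind and an edge of the second kind must share a variable, which lies outside $P\cup Q$. So if both kinds occur, $R$ is a triangle. If there are no edges, $R$ is a biclique. In the remaining case we may assume that all edges contain $P$. Then $R$ is a star if $|P|=1$, and a biclique if $|P|=2$.
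\end{proof}

\subsection{Classification}
We can now state and prove the dichotomy.

\begin{theorem}\label{thm:main}
Let $\bA$ be a temporal structure with finitely many relations, and let $\cM$ be the set of their non-empty minors. Suppose that one of the following holds.
\begin{enumerate}
\item Every relation in $\cM$ contains the constant tuples.
\item Every relation in $\cM$ is open.
\item Every relation in $\cM$ is simple.
\item Every relation in $\cM$ is a max-hub, or every relation in $\cM$ is a min-hub.
\end{enumerate}
Then $\MinCSP(\bA)$, parameterized by the number of violated constraints, has a randomized fpt algorithm. Otherwise it is W[1]-hard.
\end{theorem}
\begin{proof}
In case~1 a constant assignment is optimal. Cases 2--4 are covered by Lemmas~\ref{lem:alg-hub} and~\ref{lem:alg-simple}.

Suppose now that $\bA$ is not hard. Then $\CSP(\bA)$ is not NP-hard, and Theorem~\ref{thm:bk} applies. If $\bA$ is preserved by a constant operation, we are in case~1. If it is preserved by all permutations, then the three cases of Theorem~\ref{thm:ow} give case~1, case~2 with $P=Q=\emptyset$, and case~3, respectively.

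So assume that $<$ is pp-definable. If $\leq$ is pp-definable, then Lemma~\ref{lem:hub} gives case~4. If it is not, but $=$ is a binary projection of a relation in $\cM$, then Lemma~\ref{lem:simple} gives case~3. Otherwise every $R\in\cM$ implies $a<b$ for each of its order links $(a,b)$. By Lemmas~\ref{lem:generic} and~\ref{lem:links}, the order links are exactly the pairs of distinct variables in $P_R\times Q_R$. In particular $|P_R\cap Q_R|\leq1$. The injective tuples that satisfy these inequalities are generic, so they lie in $R$. Hence $R$ is open, and we are in case~2.
\end{proof}

\begin{proposition}
Given first-order definitions of the relations of $\bA$ in $(\Q;<)$, it is decidable whether one of the four cases of Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
By quantifier elimination, each minor can be computed as a finite set of order types. For each arity, Definition~\ref{def:classes} involves only finitely many formulas up to repetitions, and we can compare the minor with each of them.
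\end{proof}

\section{Future work}
Our algorithms are randomized. In Lemma~\ref{lem:lean} randomness is used on logarithmically many levels, and we do not know how to remove it.

\begin{question}
Does Conditional Feedback Set have a deterministic fpt algorithm?
\end{question}

Theorem~\ref{thm:main} concerns the costs $0$ and $1$. With general costs, tractability also depends on how the costs of different violations compare. For example, the sum of the costs of $x<y$ and $u<v$ is tractable, whereas their conjunction is hard by Lemma~\ref{lem:links}.

\begin{question}
For which temporal valued structures with non-negative costs is the valued CSP fixed-parameter tractable in the threshold?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{BCR} S.~Baswana, K.~Choudhary, L.~Roditty. Fault-tolerant subgraph for single-source reachability: general and optimal. \emph{SIAM J. Comput.} 47(1), 2018.

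\bibitem{BBS} M.~Bodirsky, \'E.~Bonnet, \v{Z}.~Semani\v{s}inov\'a. A complexity dichotomy for temporal valued constraint satisfaction problems. arXiv:2409.07285. Conference version in MFCS 2025.

\bibitem{BGR} M.~Bodirsky, J.~Greiner, J.~Rydval. Tractable combinations of temporal CSPs. \emph{Log. Methods Comput. Sci.} 18(2), 2022.

\bibitem{BK} M.~Bodirsky, J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM} 57(2), 2010.

\bibitem{BDT} N.~Bousquet, J.~Daligault, S.~Thomass\'e. Multicut is FPT. \emph{SIAM J. Comput.} 47(1), 2018.

\bibitem{CLLOR} J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan, I.~Razgon. A fixed-parameter algorithm for the directed feedback vertex set problem. \emph{J. ACM} 55(5), 2008.

\bibitem{CCHM} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, D.~Marx. Directed subset feedback vertex set is fixed-parameter tractable. \emph{ACM Trans. Algorithms} 11(4), 2015.

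\bibitem{CHM} R.~Chitnis, M.~Hajiaghayi, D.~Marx. Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset. \emph{SIAM J. Comput.} 42(4), 2013.

\bibitem{Book} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Interval} K.~K.~Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, M.~Pilipczuk, R.~Sharma. Parameterized complexity classification for interval constraints. IPEC 2023. arXiv:2305.13889.

\bibitem{DTP} K.~K.~Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, J.~M.~de~Vlas. Resolving inconsistencies in disjunctive temporal constraints: a parameterized complexity classification. KR 2026.

\bibitem{ER} P.~Erd\H{o}s, R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35, 1960.

\bibitem{KKPW} E.~J.~Kim, S.~Kratsch, M.~Pilipczuk, M.~Wahlstr\"om. Flow-augmentation III: complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. SODA 2023. arXiv:2207.07422.

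\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351(3), 2006.

\bibitem{MR09} D.~Marx, I.~Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. \emph{Inform. Process. Lett.} 109(20), 2009.

\bibitem{MR14} D.~Marx, I.~Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. \emph{SIAM J. Comput.} 43(2), 2014.

\bibitem{NRSS} R.~Neogi, M.~S.~Ramanujan, S.~Saurabh, R.~Sharma. On the parameterized complexity of deletion to $\mathcal H$-free strong components. MFCS 2020. arXiv:2005.01359.

\bibitem{OPW} G.~Osipov, M.~Pilipczuk, M.~Wahlstr\"om. Parameterized complexity of MinCSP over the Point Algebra. ESA 2024. arXiv:2310.05839.

\bibitem{OW} G.~Osipov, M.~Wahlstr\"om. Parameterized complexity of equality MinCSP. ESA 2023. arXiv:2305.11131.

\bibitem{PW} M.~Pilipczuk, M.~Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory} 10(3), 2018.

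\bibitem{RSV} B.~Reed, K.~Smith, A.~Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32(4), 2004.

\end{thebibliography}
\end{document}
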